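# Exact covariant hydrodynamic Lyapunov modes in a Hamiltonian chain with random stiffness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the white-noise model of the tangent dynamics of an anharmonic chain in the limit of weak chaos. For Bloch perturbations we obtain every Lyapunov exponent, and the structure factor of every covariant Lyapunov vector, at finite size $N$. The vector with the smallest positive exponent has a structure factor exactly proportional to the inverse phonon frequency. Covariant hydrodynamic modes therefore survive at arbitrarily weak chaos, but their significance decays as $1/\ln N$. Gram-Schmidt vectors lose the long waves almost completely.

*Introduction.-* Hydrodynamic Lyapunov modes (HLMs) are the long-wavelength Lyapunov vectors that accompany near-zero Lyapunov exponents (LEs) in translation-invariant systems [1]. Eckmann and Gat [2] explained them in a random-matrix model with locally hyperbolic interactions. Their argument excludes anharmonic chains, whose local dynamics is elliptic. In such chains, simulations with Gram-Schmidt, or backward, Lyapunov vectors (BLVs) showed HLMs only under strong chaos [3].

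Covariant Lyapunov vectors (CLVs) behave differently. Ginelli *et al.* [4] observed spectra close to $1/k$ in Hamiltonian chains, and Yang and Radons [5] compared the two kinds of vectors in coupled maps. Romero-Bastida, Pazó, and López [6] then found covariant HLMs under weak chaos, in a Fermi-Pasta-Ulam (FPU) chain of 128 particles and an $XY$ chain of 64. In the FPU chain their significance did not depend on the energy. All this evidence is numerical. It does not determine the law of the spectrum, its fate at large $N$, or the reason why BLVs fail.

Here we answer these questions exactly for a chain whose stiffness fluctuations are white noise, a customary idealization of chaotic tangent dynamics [2,7,8]. The results concern this stochastic model. We do not prove them for the deterministic chains.

The closest analytical work is on disordered wires. For inequivalent channels, the weak-disorder formula for the smallest LE contains channel weights that had to be computed numerically [9]. The limiting invariant measure is known to exist under general conditions [10]. Grabsch [11] recently obtained all the LEs for equivalent channels at any disorder, from an explicit stationary law for each partial sum, and left inequivalent channels open. Phonons are inequivalent channels, and their unequal frequencies are what produces HLMs. We find the invariant measure for unequal frequencies and use it to compute the vectors as well as the exponents.

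*Models.-* Perturbations of a chain of unit masses with nearest-neighbor potential $\mathcal V$ obey

$$\delta\ddot q_j=K_j(\delta q_{j+1}-\delta q_j)-K_{j-1}(\delta q_j-\delta q_{j-1}),\tag{1}$$

where $K_j=\mathcal V''(q_{j+1}-q_j)$. In both the FPU and $XY$ chains, $K_j$ fluctuates weakly around 1 at low energy. In **model I** we set $K_j=1+\sigma\xi_j(t)$, with independent unit white noises $\xi_1,\dots,\xi_N$ on a ring. Weak chaos means $\sigma\to0$.

We consider Bloch perturbations, $\delta q_{j+N}=e^{i\theta}\delta q_j$. We take $N$ odd and fix $\theta\in(0,\pi)$ with $e^{i\theta}$ transcendental, for instance $\theta=1$. This removes the zero mode and the resonances. The $N$ wave numbers are $k=(2\pi l+\theta)/N$, with frequencies $\omega_k=2|\sin(k/2)|$.

Let $q_k,p_k$ be the unitary Fourier transforms of $\delta q_j,\delta\dot q_j$. For $a$ modulo $2N$, put $\phi_a=(2\pi a+\theta)/2N$, $\beta_a=2\sin\phi_a$, and

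$$y_a=(q_k+ip_k/\beta_a)/\sqrt2,\qquad k=2\phi_a .\tag{2}$$

The indices $a$ and $a+N$ share a wave number and have $\beta=\pm\omega_k$. Since $e^{ik}-1=ie^{i\phi_a}\beta_a$, Eq. (1) becomes

$$\dot y=-i[1+\sigma\Xi(t)]By,\qquad B=\mathrm{diag}(\beta_a),\tag{3}$$

with $\Xi_{ab}=(2N)^{-1}\sum_j\xi_j\,e^{-i(2j+1)(\phi_a-\phi_b)}$. We read Eq. (3) in the Stratonovich sense. It conserves the form $y^\dagger By'$, which has signature $(N,N)$.

**Model II** is the random-phase version of Eq. (3). There $\Xi$ is a unitarily invariant Hermitian white noise whose entries have intensity $1/4N$. Our formulas hold for model I as $\sigma\to0$, and for model II at every $\sigma>0$.

*Analysis.-* The quantity $|y_a|^2+|y_{a+N}|^2=|q_k|^2+|p_k|^2/\omega_k^2$ is twice the mean of $|q_k|^2$ over a free oscillation. We define the structure factor of the $\alpha$th vector as the share of its mean-square displacement carried by mode $k$:

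$$S^{(\alpha)}(k)=\left\langle\frac{|y_a|^2+|y_{a+N}|^2}{|y|^2}\right\rangle .\tag{4}$$

As in Ref. [6], significance is measured by the peak height $S_{\max}$ and the entropy $H=-\sum_kS\ln S$. Other normalizations of the vectors are treated below.

We first average the noise of model I over the free motion, which multiplies $\Xi_{ab}$ by $e^{i(\beta_a-\beta_b)t}$. The correlation of $\Xi_{ab}$ with $\Xi^*_{a'b'}$ survives only if

$$a-b\equiv a'-b'\pmod N,\qquad \beta_a-\beta_b=\beta_{a'}-\beta_{b'} .$$

With $\zeta=e^{i\pi/N}$ we have $\beta_a=2\,\mathrm{Im}(e^{i\theta/2N}\zeta^a)$. Because $e^{i\theta}$ is transcendental, the second condition forces $\zeta^a-\zeta^b=\zeta^{a'}-\zeta^{b'}$. For $a\ne b$, these two chords of the unit circle are equal only if $(a',b')$ is $(a,b)$ or $(b+N,a+N)$. In the latter case the first condition gives $b=a+N$, since $N$ is odd, and the two pairs again coincide. The averaged off-diagonal noise is thus exactly that of model II, and it is uncorrelated with the diagonal noise.

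It follows that the rotated noise matrices span all off-diagonal $\Xi$. The corresponding matrices $-i\Xi B$ generate $su(N,N)$, so the propagators generate a group whose Zariski closure contains $SU(N,N)$. Independent, identically distributed factors with this property and a finite logarithmic moment have a simple Lyapunov spectrum [12]. In both models the LEs are therefore $\lambda_1>\dots>\lambda_N>0$ and their negatives.

For $m\le N$, let $E_m$ and $F_m$ be the spans of the first and last $m$ CLVs. The conserved form vanishes between two CLVs unless their exponents are opposite. Hence it vanishes on $E_m$ and on $F_m$, and we call such subspaces isotropic. The $\alpha$th CLV is the unique direction $v\in E_\alpha$ with $v^\dagger BF_{\alpha-1}=0$. These two subspaces are independent, because $E_\alpha$ depends on the past noise and $F_{\alpha-1}$ on the future noise.

Let $D_\Xi$ be the vector field induced by $y\mapsto-i\Xi By$ on the compact manifold of isotropic $m$-planes. The laws of $E_m$ and $F_m$ are stationary for generators of the form $\pm D_1+\sigma^2L$. In model II,

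$$L=L_{\rm II}=\frac1{8N}\sum_\Xi D_\Xi^2,$$

where the sum runs over an orthonormal basis of Hermitian matrices.

For model I we use a standard averaging argument (cf. Ref. [10]). Let $\nu$ be a limit point of the stationary laws as $\sigma\to0$. It is invariant under the free motion. Denote averages over that motion by bars. For smooth $f$ we have $D_1\bar f=0$, so stationarity gives $\int L\bar f\,d\nu=0$. By invariance of $\nu$, this integral equals $\int\bar Lf\,d\nu$. Thus $\nu$ is stationary for $\bar L$, which differs from $L_{\rm II}$ only by squares of fields with diagonal $\Xi$.

*Results.-* Let $h_0,\dots,h_{N-1}$ be the orthonormal polynomials for the weight $w(x)=\prod_k(1+\omega_k^2x^2)^{-1}$ on the real line, and define

$$A_\alpha(k)=\int\frac{h_{\alpha-1}(x)^2\,w(x)}{1+\omega_k^2x^2}\,dx .\tag{5}$$

The main result is that, for every $1\le\alpha\le N$, the CLVs and LEs satisfy

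$$S^{(\alpha)}(k)=\frac{A_\alpha(k)}{N-\alpha+\frac12},\qquad \frac{\lambda_\alpha}{\sigma^2}=\frac1{4N}\sum_k\omega_k^2A_\alpha(k).\tag{6}$$

For the smallest positive LE this reduces to

$$S^{(N)}(k)=\frac1{U\omega_k},\qquad \frac{\lambda_N}{\sigma^2}=\frac{\sum_k\omega_k}{8NU},\qquad U=\sum_k\frac1{\omega_k}.\tag{7}$$

The structure factors do not contain $\sigma$, which is the analytical counterpart of the energy independence reported in Ref. [6]. By Eq. (5), each of them decreases strictly with $\omega_k$. Every peak therefore lies at the longest wavelength. We derive Eq. (6) in four steps.

(i) *Stationary law.* Let $Y$ be a complex $2N\times m$ matrix with density proportional to

$$\delta(Y^\dagger BY)\,e^{-\mathrm{tr}\,Y^\dagger Y}.\tag{8}$$

Let $\mu_m$ be the law of its column span, and $P=P_m$ the orthogonal projector on that span. We show that $\mu_m$ is the stationary law.

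Write $Y=QR^{1/2}$, with $R=Y^\dagger Y$ and $Q$ an orthonormal frame. Then $dY\propto(\det R)^{2N-m}dR\,dQ$, and the delta function supplies a factor $(\det R)^{-m}$. So $R$ is a Wishart matrix with $2N-m$ degrees of freedom, independent of $Q$, and

$$\langle YY^\dagger\rangle=(2N-m)\langle P_m\rangle .\tag{9}$$

Passing to the span replaces the Gaussian in Eq. (8) by $(\det Y^\dagger Y)^{-(2N-m)}$. Every flow $D_\Xi$ preserves $\delta(Y^\dagger BY)\,dY$, while

$$D_\Xi\ln\det Y^\dagger Y=\mathrm{tr}(\Xi G),\qquad G=i[P,B].\tag{10}$$

The divergence of $D_\Xi$ with respect to $\mu_m$ is thus $-(2N-m)\,\mathrm{tr}(\Xi G)$, and

$$\sum_\Xi(\mathrm{div}\,D_\Xi)\,D_\Xi=-(2N-m)\,D_G .$$

Isotropy means $PBY=0$, so $-iGBY=PB^2Y$. These columns lie in the span of $Y$, and therefore $D_G=0$. Consequently $L_{\rm II}=-(8N)^{-1}\sum_\Xi D_\Xi^\dagger D_\Xi$ is symmetric with respect to $\mu_m$. Diagonal $\Xi$ only rotate the phases of the $y_a$ and preserve $\mu_m$. Hence $\bar L$ is symmetric too, and $\mu_m$ is stationary both for $\bar L$ and for model II.

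It is the only stationary law. The group $SU(N,N)$ acts transitively on isotropic $m$-planes, so the generator of model II is elliptic. For $\bar L$, the off-diagonal fields and their brackets span the tangent space. Any stationary law then has a smooth density $\varrho$ relative to $\mu_m$ [13], with $\bar L\varrho=0$. Integrating against $\varrho$ gives $D_\Xi\varrho=0$ for all off-diagonal $\Xi$, so $\varrho$ is constant.

(ii) *Second moments.* Represent the delta function in Eq. (8) as an integral of $\exp(i\,\mathrm{tr}\,TY^\dagger BY)$ over Hermitian $m\times m$ matrices $T$. Integration over row $a$ of $Y$ gives $\det(1-i\beta_aT)^{-1}$. Inserting the squared norm of that row gives the further factor $\mathrm{tr}(1-i\beta_aT)^{-1}$.

The product of the determinants is $\det w(T)$, which is positive and integrable for $m\le N$. Thus $T$ belongs to a unitary ensemble with weight $w$, whose mean eigenvalue density is $w\sum_{n<m}h_n^2$ [14]. This density is even, so

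$$\langle YY^\dagger\rangle_{ab}=\delta_{ab}\sum_{\alpha\le m}A_\alpha(k).\tag{11}$$

The off-diagonal entries vanish by phase invariance. Comparing the traces of Eqs. (9) and (11) gives the sum rule

$$\sum_kA_\alpha(k)=N-\alpha+\tfrac12 .\tag{12}$$

(iii) *Exponents.* The sum $\lambda_1+\dots+\lambda_m$ is the mean drift of $\psi=\frac12\ln\det Y^\dagger Y$ for an evolving frame of $E_m$. Diagonal fields annihilate $\psi$, and $\mu_m$ is invariant under the free motion. We may therefore use $L_{\rm II}$ in both models. We combine Eq. (10) with

$$D_\Xi P=-i(1-P)\Xi BP+\text{H.c.},\qquad \sum_\Xi\Xi C\Xi=(\mathrm{tr}\,C)\,1,\qquad \mathrm{tr}\,PB=0 .$$

This yields $\sum_\Xi D_\Xi^2\psi=(2N-m)\,\mathrm{tr}\,PB^2$. By Eq. (9),

$$\frac{\lambda_1+\dots+\lambda_m}{\sigma^2}=\frac1{8N}\,\mathrm{tr}\big(B^2\langle YY^\dagger\rangle\big),$$

and Eq. (11) gives the second formula in Eq. (6). For equal frequencies it reduces to the equally spaced weak-disorder spectrum (see Ref. [11]).

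(iv) *Covariant vectors.* Represent $E_\alpha$ and $F_{\alpha-1}$ by independent matrices $Y$ and $X$ of law (8), with $\alpha$ and $\alpha-1$ columns. The CLV is $v=Yc$, where $c$ is a unit null vector of $C=X^\dagger BY$. The matrix $C$ has full rank outside a proper analytic subset, and there the direction of $v$ is continuous in the two subspaces. The limit $\sigma\to0$ therefore carries over to $v$.

We now make a change of variables of Kac-Rice type. The integral $\det(CC^\dagger)\int_{|c|=1}\delta(Cc)\,dc$ is a constant, so we may insert it in any average. For each $c$, multiply $Y$ on the right by a unitary matrix with first column $c$. This preserves Eq. (8) and $YY^\dagger$, and brings $Y$ to the form $(v,Y')$. The joint density of $v,X,Y'$ is then proportional to

$$\delta(v^\dagger Bv)\,e^{-|v|^2}\,g_v(X)\,g_v(Y')\,|\det X^\dagger BY'|^2,\tag{13}$$

where $g_v(X)=\delta(v^\dagger BX)\,\delta(X^\dagger BX)\,e^{-\mathrm{tr}X^\dagger X}$.

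This density is symmetric under the exchange of $X$ and $Y'$. Since $YY^\dagger=vv^\dagger+Y'Y'^\dagger$, Eq. (11) gives

$$\langle vv^\dagger\rangle=\langle YY^\dagger\rangle-\langle XX^\dagger\rangle=\mathrm{diag}\,A_\alpha(k).\tag{14}$$

Under a rescaling of $v$, the delta functions in Eq. (13) contribute $|v|^{-2-4(\alpha-1)}$. So $|v|^2$ is independent of the direction of $v$ and is gamma distributed with mean $2N-2\alpha+1$. Dividing Eq. (14) by this mean and adding the entries $a$ and $a+N$ completes the derivation of Eq. (6).

We next evaluate Eq. (5) at the hydrodynamic end of the spectrum. Write

$$\Phi(x)=\prod_k(x-i/\omega_k)=\Phi_1(x)-i\Phi_2(x),$$

with real polynomials $\Phi_1,\Phi_2$, and let $\bar\Phi=\Phi_1+i\Phi_2$. Then $w\propto|\Phi|^{-2}$, and $\Phi_2$ has leading term $Ux^{N-1}$. For any polynomial $r$ of degree at most $N-2$, closing the contour in the lower half plane gives $\int r/\Phi\,dx=0$. Both $\Phi_1$ and $\Phi_2$ are thus orthogonal to $r$, and $h_{N-1}=\gamma\Phi_2$ for some constant $\gamma$.

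It follows that $h_{N-1}^2w\propto1-\mathrm{Re}(\Phi/\bar\Phi)$. The function $\Phi/\bar\Phi$ is bounded and analytic in the upper half plane and vanishes at $i/\omega_k$, so it contributes nothing to Eq. (5). Hence $A_N(k)\propto1/\omega_k$, and the sum rule (12) gives Eq. (7).

The neighboring vectors follow from a recursion. Let $xh_n=c_{n+1}h_{n+1}+c_nh_{n-1}$ and $\chi_n(z)=\int h_nw\,dx/(z-x)$. Evaluate all functions at $z=i/\omega_k$. Then $A_{n+1}=zh_n\chi_n$, and the Wronskian identity reads $c_n(h_n\chi_{n-1}-h_{n-1}\chi_n)=1$. With $s_n=c_n(h_n\chi_{n-1}+h_{n-1}\chi_n)$, these give

$$1-s_n^2=4c_n^2\omega_k^2A_nA_{n+1},\qquad 2A_{n+1}=s_n+s_{n+1}\tag{15}$$

for $1\le n\le N-1$, where $s_N=0$. To check this last value, note that $c_Nh_N$ is replaced by $xh_{N-1}-c_{N-1}h_{N-2}=\gamma U\Phi_1$. Since $\Phi_1(z)=i\Phi_2(z)$, its product with $\chi_{N-1}$ is $U\omega_kA_N=\frac12$, and this product plays the role of $(1+s_N)/2$.

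Now let $N\to\infty$, after $\sigma\to0$ in model I. We have $U=(N/\pi)\ln N+O(N)$, so $S^{(N)}=O(1/\ln N)$ uniformly in $k$. For each fixed $j$, up to factors $1+O(\ln^{-2}N)$,

$$A_{N-j+1}=(j-\tfrac12)S^{(N)},\qquad s_{N-j}=jS^{(N)} .$$

This is exact for $j=1$. If it holds for $j$, the first relation in Eq. (15) gives $A_{N-j}\propto1/\omega_k$ to the same accuracy. The sum rule fixes the constant, and the second relation gives $s_{N-j-1}$.

Any fixed number of near-zero CLVs thus share the $1/\omega_k$ spectrum. Summing over $k$, we obtain for $\alpha=N-j+1$

$$S_{\max}\simeq\frac{\pi}{\theta\ln N},\qquad H=\tfrac12\ln N+\ln\ln N+O(1),\qquad \lambda_\alpha\simeq\frac{(2j-1)\sigma^2}{2N\ln N}.\tag{16}$$

The weight outside any fixed neighborhood of $k=0$ is $O(1/\ln N)$, so these vectors are hydrodynamic. However, no single wave keeps a finite share of the structure factor.

The rest of the spectrum also has an explicit limit. For $\alpha/N\to\rho\in(0,1)$, define $\kappa(\rho)>0$ by

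$$\int_{-\pi}^{\pi}\frac{dk}{2\pi}\frac{\kappa}{\sqrt{\omega_k^2+\kappa^2}}=1-\rho .\tag{17}$$

Then, uniformly in $k$,

$$\frac1N\sum_{\alpha\le\rho N}A_\alpha(k)=\int_0^\rho\frac{\kappa(\rho')\,d\rho'}{\sqrt{\omega_k^2+\kappa(\rho')^2}}+o(1).\tag{18}$$

In other words, $S^{(\alpha)}(k)\propto(\omega_k^2+\kappa^2)^{-1/2}$ after averaging over a narrow window of $\alpha/N$.

To derive Eq. (18), put $V(x)=\int\frac{dk}{2\pi}\ln(1+\omega_k^2x^2)$. The identity $\prod_k(2\cosh u-2\cos k)=2\cosh Nu-2\cos\theta$ shows that $we^{NV}$ lies between two positive constants independent of $N$. Also $V\sim2\ln|x|$ at infinity, which exceeds the growth $2\rho\ln|x|$ required for confinement. Under these conditions, the eigenvalue density of step (ii), divided by $N$, converges to the measure of mass $\rho$ that minimizes the logarithmic energy in the potential $V$ (Theorem 2.6.1 of Ref. [14]).

As in Ref. [15], we seek this measure as a superposition, over $0<\rho'<\rho$, of arcsine laws on $[-\tau,\tau]$ with $\tau=1/\kappa(\rho')$. The Hilbert transform of such a law is zero inside the interval and $(x^2-\tau^2)^{-1/2}$ for $x>\tau$. From Eq. (17),

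$$2\int_0^x\frac{d\rho}{d\tau}\frac{d\tau}{\sqrt{x^2-\tau^2}}=\int\frac{dk}{2\pi}\frac{2\omega_k^2x}{1+\omega_k^2x^2}=V'(x).$$

The forces therefore balance on the support. Outside it, the integral stops at $1/\kappa(\rho)$ and the potential dominates. These are the conditions for the minimum. The arcsine average of $(1+\omega^2x^2)^{-1}$ is $(1+\omega^2\tau^2)^{-1/2}$, which gives Eq. (18).

Since $\lambda_\alpha$ is monotone in $\alpha$, Eqs. (6) and (18) imply the pointwise limit

$$\frac{\lambda(\rho)}{\sigma^2}=\frac14\int_{-\pi}^{\pi}\frac{dk}{2\pi}\frac{\kappa\,\omega_k^2}{\sqrt{\omega_k^2+\kappa^2}} .\tag{19}$$

For small $\kappa$ we get $\lambda\simeq\sigma^2\kappa/\pi$ and $1-\rho\simeq(\kappa/\pi)\ln(8/\kappa)$. The dispersion is linear, as found numerically in Hamiltonian maps [5]. Here, however, the wave number $\kappa$ is the infrared cutoff of a $1/k$ spectrum rather than the position of a peak.

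We now turn to the BLVs. For the norm $|y|$, the projector on the $\alpha$th BLV is $P_\alpha-P_{\alpha-1}$. Equations (9) and (11), with $A_\alpha\le1$, give

$$\langle P_\alpha-P_{\alpha-1}\rangle_{aa}=\frac{A_\alpha(k)+\langle P_{\alpha-1}\rangle_{aa}}{2N-\alpha}\le\frac2N .\tag{20}$$

Every BLV with $\alpha\le N$ thus has $S_{\max}\le4/N$ and $H\ge\ln(N/4)$, and shows no HLM.

The long waves are also lost for the scalar products of Ref. [6],

$$y^\dagger My=\sum_k\big[(1+\eta)|q_k|^2+|p_k|^2\big],\qquad\eta\ge0 .$$

To see this, order the wave numbers arbitrarily. The Takenaka-Malmquist functions

$$\frac{(\pi\omega_l)^{-1/2}}{x+i/\omega_l}\prod_{l'<l}\frac{x-i/\omega_{l'}}{x+i/\omega_{l'}}$$

form an orthonormal basis of $\{r/\bar\Phi:\deg r<N\}$ in $L^2(dx)$. Hence $w\sum_{n<N}h_n^2=\pi^{-1}\sum_l\omega_l/(1+\omega_l^2x^2)$. Equations (9) and (11) then give

$$1-\langle P_N\rangle_{aa}=\frac1N\sum_l\frac{\omega_k}{\omega_k+\omega_l}\le\frac{\omega_kU}{N}.\tag{21}$$

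Let $f$ be the unit vector with $f^\dagger y=q_k$. We have $Mf=(1+\eta)f$ and $M\le C_\eta=\max(1+\eta,4)$. If $b$ is the $\alpha$th BLV for this scalar product, with $b^\dagger Mb=1$, then $Mb$ is orthogonal to $E_{\alpha-1}$ and $|Mb|^2\le C_\eta$. Its displacement satisfies $(1+\eta)q_k=f^\dagger(1-P_{\alpha-1})Mb$. The Cauchy-Schwarz inequality and Eqs. (20) and (21) give the first of the bounds

$$\langle|q_k|^2\rangle_{\rm BLV}\le\frac{C_\eta}{(1+\eta)^2}\,\frac{\omega_kU+2(N-\alpha+1)}{N},\qquad \langle|q_k|^2\rangle_{\rm CLV}\ge\frac{S^{(\alpha)}(k)}{2C_\eta}.\tag{22}$$

The second bound is for the CLV normalized in the same way, and follows from $M\le C_\eta$ and step (iv).

At the longest wavelength and fixed $N-\alpha$, the power of the BLV is therefore $O(\ln N/N)$ for every $\eta$. That of the CLV is at least of order $1/\ln N$. Equations (20) and (21) give the reason. The faster-growing vectors already span the long waves almost entirely, so orthogonalization removes them.

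Finally, a version of the $1/\omega_k$ law holds for any chain with simple nonzero LEs, conditional on one random phase. For periodic perturbations, first remove the mode $k=0$ and let $N$ count the remaining modes. Put $z_a=|\beta_a|^{1/2}y_a$ and split $z=(z_+,z_-)$ by the sign of $\beta_a$. Then $E_N$ is a graph $z_-=Wz_+$ with $W$ unitary. Likewise $F_{N-1}$ is the graph of an isometry $W'$ on the orthogonal complement of a unit vector $e$. Set $W'e=0$ and $\Gamma=W'^\dagger W$.

The $N$th CLV, normalized by $e^\dagger z_+=1$, satisfies $z_+=e+\Gamma z_+$, and $1-\Gamma\Gamma^\dagger=ee^\dagger$. Suppose that the joint law of the two subspaces is invariant under $W\to e^{i\varphi}W$, and that $\Gamma$ has no eigenvalue of modulus one. Averaging $z_+z_+^\dagger$ over $\varphi$ gives the telescoping sum

$$\sum_{n\ge0}\Gamma^n(1-\Gamma\Gamma^\dagger)\Gamma^{\dagger n}=1 .$$

The same holds for $z_-$, since $W$ is unitary. All modes then carry the same mean action, so $\langle|y_a|^2\rangle=1/\omega_k$. This normalization weights the time average differently from Eq. (4), and for deterministic chains the phase invariance remains a hypothesis.

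*Conclusions.-* In the white-noise model of an anharmonic chain, covariant HLMs persist down to vanishing chaos, and Eq. (6) gives the structure factors and exponents at finite size. The solution reproduces the $1/k$ behavior seen in Ref. [4], and the energy independence and failure of BLVs seen in Ref. [6]. It also shows that the significance of the modes vanishes as $1/\ln N$, and that the smallest exponents scale as $1/(N\ln N)$.

Reference [6] asked whether these modes are of the same kind as the wavelike modes of hard-core systems. For the stochastic models they are not. In the hyperbolic model of Ref. [2] the slowest vectors approach single Fourier waves, whereas here the mean power is spread evenly over the decades of wavelength. It remains open to extend Eq. (6) to $\theta=0$, to finite $\sigma$ in model I, and to the correlated stiffness of a deterministic trajectory.
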